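\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, bottom = 3.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\algnewcommand\Input{\item[\textbf{Input:}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\frob}{\mathrm{F}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Linear convergence of alternating methods for\\nonnegative matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the two standard exact block methods for nonnegative matrix factorization, alternating nonnegative least squares (ANLS) and hierarchical alternating least squares (HALS), without safeguards and without assumptions on the iterates. For every data matrix and every starting point, the approximations converge to the product of a KKT pair. For all data outside an algebraic hypersurface, the convergence is linear from every starting point, and an $\varepsilon$-stationary point is reached in $O(\log(1/\varepsilon))$ sweeps, uniformly in the starting point. A $3\times 3$ example shows that the linear rate can fail for exceptional data. The proof combines a scale-invariant estimate of Gauss--Southwell type with a structural result: every least squares function with quadratic residuals is Morse--Bott for generic data. This result also yields the \L{}ojasiewicz exponent $1/2$ for many other factorization models with generic data.
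\end{abstract}

\section{Introduction}

Given a matrix $A \in \R^{m\times n}$ and a positive integer $k$, nonnegative matrix factorization (NMF) is the problem
\begin{equation}\label{eq: nmf}
\min_{\substack{L \in \R^{m\times k},\ L \ge 0\\ R \in \R^{n \times k},\ R \ge 0}} g(L,R), \qquad g(L,R) \coloneqq f(LR^\top), \quad f(X) \coloneqq \tfrac12 \|X - A\|_\frob^2,
\end{equation}
where the inequalities hold entrywise. It is a basic tool of data analysis~\cite{Paatero1994,Lee1999}; see the monograph~\cite{Gillis2020}. The cost is a convex quadratic function of either factor, and two of the most widely used algorithms rely on this:
\begin{enumerate}[(1)]\itemsep2pt
\item \emph{Alternating nonnegative least squares} (ANLS) minimizes $g$ exactly over $L \ge 0$, then over $R \ge 0$, and repeats~\cite{Paatero1994,Lin2007,Kim2008}.
\item \emph{Hierarchical alternating least squares} (HALS) cycles through the $2k$ columns of $L$ and $R$ and minimizes $g$ exactly over one of them at a time~\cite{Cichocki2007,Ho2008}.
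\end{enumerate}
The question addressed in this paper is whether these methods converge as they stand, and whether they do so at a linear rate.

The classical theory concerns accumulation points. For ANLS these satisfy the Karush--Kuhn--Tucker (KKT) conditions by the two-block theorem of Grippo and Sciandrone~\cite{Grippo2000}. For HALS the same holds if the columns stay away from zero, which can be enforced by a positive lower bound on the entries~\cite{Gillis2012,Kim2014}. Convergence of the whole sequence has been derived from the Kurdyka--\L{}ojasiewicz inequality for bounded iterates, provided that the subproblems are uniformly strongly convex or that proximal or ridge terms are added~\cite{Xu2013,Bolte2014,He2026}. For a normalized form of HALS, Hou, Chu, and Liao~\cite{Hou2024} obtain stationarity of accumulation points without a condition on the columns, and they also treat convergence of the whole sequence.

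The rate delivered by such arguments depends on the \L{}ojasiewicz exponent at the limit, and a linear rate requires the exponent $1/2$~\cite{Attouch2009}. This value is not provided by the available theory. The general bounds for polynomials are exponentially close to one~\cite{DAcunto2005}, the results for piecewise quadratic functions in~\cite{Li2018} do not cover the quartic $g$, and already for unconstrained factorizations the worst-case exponent exceeds $1/2$~\cite{Elhishi2026}. Linear rates are available for the convex subproblem in one factor; see, e.g.,~\cite{Pham2023}. For the joint problem~\eqref{eq: nmf} with general $k$, we know of no linear rate that does not assume some nondegeneracy of the unknown limit. Such assumptions are delicate here. KKT pairs with vanishing columns exist for every $A$, and factorizations can be non-unique beyond scaling. Moreover, the changes of basis that keep two given factors nonnegative need not form a group, so there is no fixed quotient that removes the degeneracy.

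We answer the question as follows. For every $A$ and every starting point, the products $LR^\top$ generated by either method converge, at least at an algebraic rate, to the product of a KKT pair (Theorem~\ref{thm: all data}). Our main result, Theorem~\ref{thm: generic data}, concerns all $A$ outside an algebraic hypersurface. For such data the convergence is R-linear from \emph{every} starting point, with a rate that is independent of the starting point, and all but $O(\log(1/\varepsilon))$ iterates are $\varepsilon$-stationary. Full rank, bounded factors, uniqueness, and strict complementarity are not assumed. Finally, some data must be excluded: Theorem~\ref{thm: example} gives a nonnegative $3 \times 3$ matrix for which both methods can converge sublinearly to the unique best approximation.

Our starting point is an idea of Olikier, Uschmajew, and Vandereycken~\cite{Olikier2023} for unconstrained low-rank optimization. They regard the update of one factor as a step of the product inside a linear space, and they measure it there, independently of the factorization. They then observe that exact alternation between two blocks is automatically a Gauss--Southwell method, since the block just updated has nothing left to gain. The decrease of the next step therefore controls the entire gradient, however ill-conditioned the factors are; see~\cite{Beck2015} for a related argument. For NMF the linear spaces become polyhedral cones. HALS has $2k$ blocks, but each rank-one term is affected by only two of them, and these two alternate. The observation can thus be applied term by term. In this way we never need to bound the change of a factor by the decrease of the cost, which is where the usual analysis requires strong convexity.

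The linear rates in~\cite{Olikier2023} assume a positive-definite Riemannian Hessian at an accumulation point of full rank. We replace this assumption by Theorem~\ref{thm: Morse-Bott}, which appears to be new: for every quadratic map $Q$ and generic $b$, the function $\|Q(x)-b\|^2$ is Morse--Bott. Its model is the classical theorem that the squared distance from a generic point is a Morse function on an embedded manifold~\cite[\S 6]{Milnor1963}, but $Q$ may have arbitrary fibers and singularities. Genericity results in semialgebraic optimization such as~\cite{Drusvyatskiy2016} add a linear function of the variables to the cost, which would take us outside the class of NMF problems. Here only the data vary. The theorem also applies to sparse and symmetric NMF, matrix completion, and two-layer ReLU networks.

Section~\ref{sec: recap} collects the gradient inequalities that we use. Section~\ref{sec: main} contains the Gauss--Southwell type estimate, the structural theorem, and the convergence results. The example is worked out in section~\ref{sec: example}.

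\section{Recap of gradient inequalities}\label{sec: recap}

We say that a property holds for \emph{generic} $b \in \R^d$ if it holds outside the zero set of a nonzero polynomial. Finitely many such properties hold simultaneously for generic $b$, and they hold with probability one if $b$ has a density.

We need three facts from real algebraic geometry~\cite[Theorem~2.2.1, Proposition~2.9.10, Theorem~9.6.2]{Bochnak1998}. First, projections of semialgebraic sets are semialgebraic. Second, every semialgebraic set is a finite disjoint union of smooth semialgebraic submanifolds. The third fact is the semialgebraic Sard theorem: if $\pi$ is a smooth semialgebraic map from such a manifold to $\R^d$, then for generic $b$ its differential is surjective at every point of $\pi^{-1}(b)$. In particular, a polynomial has finitely many critical values.

Let $\phi$ be a polynomial on an affine subspace $E$ of a Euclidean space, with derivatives taken within $E$. By the \L{}ojasiewicz inequality~\cite{Lojasiewicz1965}, for every critical point $x_*$ there are $C>0$ and $\nu \in [1,2)$ such that
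\begin{equation}\label{eq: Lojasiewicz}
|\phi(x) - \phi(x_*)|^\nu \le C \|\nabla \phi(x)\|^2 \quad \text{for all $x \in E$ near $x_*$.}
\end{equation}
The number $\nu/2$ is called a \L{}ojasiewicz exponent. The following condition is a well-known way to obtain $\nu = 1$; see, e.g.,~\cite{Feehan2020}.

\begin{definition*}
The function $\phi$ is \emph{Morse--Bott} if every critical point $x_*$ lies on a smooth submanifold $\mathcal C \subseteq E$ of critical points with $T_{x_*}\mathcal C = \ker \nabla^2 \phi(x_*)$.
\end{definition*}

We will use these facts in a uniform version.

\begin{lemma}\label{lem: uniform}
Let $\V \subset \R$ be a nonempty finite set containing the critical values of $\phi$, and let $B \subseteq E$ be compact. There are $C > 0$ and $\nu \in [1,2)$ such that
\begin{equation}\label{eq: uniform}
\dist(\phi(x),\V)^\nu \le C \|\nabla \phi(x)\|^2 \quad \text{for all $x \in B$.}
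\end{equation}
If $\phi$ is Morse--Bott, one can take $\nu = 1$.
\end{lemma}

\begin{proof}
Near a noncritical point,~\eqref{eq: uniform} holds with $\nu=1$. Near a critical point it follows from~\eqref{eq: Lojasiewicz}. Since $\phi$ is bounded on $B$, the exponent can be increased at the expense of the constant, and a finite covering proves the first claim.

Now let $x_*$ and $\mathcal C$ be as in the definition. We may take $\mathcal C$ connected, so that $\phi$ is constant on it. For $x$ near $x_*$, let $\bar x$ be a closest point in $\mathcal C$. Then $w \coloneqq x - \bar x$ is normal to $\mathcal C$ at $\bar x$. The Hessian at $x_*$ is injective on the normal space, so by continuity $\|\nabla^2\phi(\bar x) w\| \ge 2\mu\|w\|$ with a fixed $\mu>0$. For $x$ close enough to $x_*$, Taylor expansion at $\bar x$ gives $\|\nabla\phi(x)\| \ge \mu\|w\|$ and $|\phi(x) - \phi(x_*)| = O(\|w\|^2)$. Hence~\eqref{eq: Lojasiewicz} holds with $\nu=1$.
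\end{proof}

\section{Block minimization with nonnegative factors}\label{sec: main}

Let $l_a$ and $r_a$ denote the columns of $L$ and $R$, and write $X = LR^\top$. For $J \subseteq \{1,\dots,k\}$, let $L_J$ and $R_J$ consist of the columns with index in $J$. We call $Y_J \coloneqq L_J^{} R_J^\top$ a \emph{partial product}. A pair $(L,R)$ is also regarded as one vector $z$ with entries $z_i$. It is a \emph{KKT pair} if $z \ge 0$, $\nabla g(z) \ge 0$, and $z_i\, \partial_i g(z) = 0$ for all $i$.

We treat ANLS and HALS together as the cases $p=1$ and $p=k$ of Algorithm~\ref{algo: main}. One pass of its outer loop is called a \emph{sweep}.

\begin{algorithm}[H]
\small
\caption{Exact block minimization for NMF}
\label{algo: main}
\begin{algorithmic}[1]
\Input $z_0 = (L_0,R_0) \ge 0$, a partition of $\{1,\dots,k\}$ into $p$ groups $J$, and a fixed ordering of the $2p$ blocks $L_J$, $R_J$
\For{$t = 0,1,2,\dots$}
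\State Set $(L,R) \coloneqq (L_t,R_t)$.
\For{each block, in the given order}
\State Replace it by any nonnegative minimizer of $g$, the other blocks being fixed.
\EndFor
\State Set $z_{t+1} = (L_{t+1},R_{t+1}) \coloneqq (L,R)$.
\EndFor
\end{algorithmic}
\end{algorithm}

We abbreviate $X_t \coloneqq L_t^{} R_t^\top$ and $g_t \coloneqq g(z_t)$. An update of $L_J$ moves $Y_J$ within the convex cone $\{\hat L R_J^\top \colon \hat L \ge 0\}$, which is finitely generated and hence closed. Thus a minimizer exists, and the new partial product $Y_J^+$ is the projection of $A - (X - Y_J)$ onto this cone. The update of $R_J$ is analogous. We draw two conclusions.

First, an update that lowers $g$ by $\delta$ satisfies
\[
\|X^+ - X\|_\frob = \|Y_J^+ - Y_J^{}\|_\frob \le \sqrt{2\delta},
\]
by the variational inequality for projections. Let $\delta_1,\dots,\delta_{2p}$ be the decreases in the sweep from $z_t$ to $z_{t+1}$. The total distance travelled during this sweep by $X$, or by the partial product of any group, is then at most
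\begin{equation}\label{eq: path length}
\omega_t \coloneqq \sum_{j=1}^{2p} \sqrt{2\delta_j} \le 2\sqrt{p\,(g_t - g_{t+1})}.
\end{equation}

Second, since we project onto a cone and both $X - Y_J$ and $Y_J^+$ are nonnegative,
\[
\|Y_J^+\|_\frob^2 = \langle A - (X - Y_J^{}), Y_J^+\rangle_\frob \le \langle A, Y_J^+\rangle_\frob.
\]
Hence $\|Y_J^+\|_\frob \le \|A\|_\frob$, and the same bound holds for each of the nonnegative rank-one terms of $Y_J^+$. With $\rho \coloneqq \max\{1,\|A\|_\frob\}$ we obtain
\begin{equation}\label{eq: set N}
z_t \in \mathcal N \coloneqq \{(L,R) \ge 0 \colon \|l_a\|\,\|r_a\| \le \rho \text{ for all } a\} \quad \text{for } t \ge 1.
\end{equation}
The set $\mathcal N$ is unbounded, but it does not depend on $z_0$, and $g \le \frac12 (k+1)^2\rho^2$ on it.

\subsection{A Gauss--Southwell type estimate}\label{sec: GS}

We measure stationarity by the gain that is available in single columns. Entrywise versions of this quantity are used for greedy variable selection in~\cite{Hsieh2011}.

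\begin{definition*}
For $z \ge 0$, define $s_a^L(z) \ge 0$ such that $\frac12 s_a^L(z)^2$ is the decrease of $g$ obtained by minimizing over $l_a \ge 0$ alone. Define $s_a^R(z)$ likewise for $r_a$, and set
\[
s(z)^2 \coloneqq \sum_{a=1}^k \big( s_a^L(z)^2 + s_a^R(z)^2 \big).
\]
We call $z$ \emph{$\varepsilon$-stationary} if $s(z) \le \varepsilon$.
\end{definition*}

Since $g$ is convex in each column, $s(z) = 0$ if and only if $z$ is a KKT pair. Each summand is a supremum of continuous functions of $z$, so $s$ is lower semicontinuous.

There is also an explicit formula. If $r_a = 0$, then $s_a^L = 0$. Otherwise put
\begin{equation}\label{eq: u gamma}
u \coloneqq \|r_a\|\, l_a, \qquad \gamma \coloneqq (X-A)\, r_a / \|r_a\|.
\end{equation}
Replacing $l_a$ by $l_a + w/\|r_a\|$ is feasible for $w \ge -u$ and changes $g$ by $\langle\gamma,w\rangle + \frac12\|w\|^2$. Entrywise minimization yields
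\begin{equation}\label{eq: psi}
s_a^L(z)^2 = \sum_{i=1}^m \psi(u_i,\gamma_i), \qquad
\psi(u_i,\gamma_i) \coloneqq \begin{cases} \gamma_i^2 & \text{if } \gamma_i \le u_i,\\ u_i(2\gamma_i - u_i) & \text{if } \gamma_i > u_i.\end{cases}
\end{equation}
The formula for $s_a^R$ is symmetric. For fixed $u_i \ge 0$, the function $\gamma_i \mapsto \psi(u_i,\gamma_i)^{1/2}$ has Lipschitz constant one. Consequently, if two pairs $z,z'$ with products $X,X'$ have the same columns $l_a$ and $r_a$, then
\begin{equation}\label{eq: Lipschitz}
|s_a^L(z) - s_a^L(z')| \le \|X - X'\|_\frob, \qquad |s_a^R(z) - s_a^R(z')| \le \|X - X'\|_\frob.
\end{equation}

By~\eqref{eq: u gamma}, $s$ is invariant under the scalings $(l_a,r_a) \mapsto (\alpha l_a, r_a/\alpha)$ with $\alpha>0$. The \emph{balanced version} of a pair is obtained by scaling to $\|l_a\| = \|r_a\|$ whenever $l_a^{}r_a^\top \ne 0$, and by setting both columns to zero otherwise. Balancing preserves the product and does not increase $s$. The balanced pairs in $\mathcal N$ lie in the ball
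\begin{equation}\label{eq: ball}
B \coloneqq \{z \colon \|z\|^2 \le 2k\rho\}.
\end{equation}

The constant in the next estimate involves neither the data nor the conditioning of the factors.

\begin{theorem}\label{thm: decrease}
For all $t \ge 1$, the iterates of Algorithm~\ref{algo: main} satisfy
\begin{equation}\label{eq: decrease}
s(z_t)^2 \le 4kp\,(g_{t-1} - g_{t+1}).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor: stationarity}
We have $s(z_t) \to 0$ and $\min_{1 \le t \le j} s(z_t) \le (8kp\, g_0/j)^{1/2}$ for all $j \ge 1$. Every accumulation point of the iterates, or of their balanced versions, is a KKT pair.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm: decrease}]
Fix a group $J$ and $a \in J$. By symmetry we may assume that $L_J$ precedes $R_J$ in the ordering. Let $z'$ be the state just after the update of $R_J$ in the sweep that ends at $z_t$. Let $z''$ be the state just before the update of $L_J$ in the following sweep. The blocks $L_J$ and $R_J$ are the same in $z'$, $z_t$, and $z''$.

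At $z'$ the block $R_J$ is optimal, so $s_a^R(z') = 0$, and~\eqref{eq: Lipschitz} gives $s_a^R(z_t) \le \omega_{t-1}$. Suppose that $L_J$ is the $j$th block. Minimizing over it gains at least as much as minimizing over $l_a$, so $s_a^L(z'') \le \sqrt{2\delta_j}$. The product at $z''$ differs from $X_t$ by at most $\sum_{i<j}\sqrt{2\delta_i}$, and~\eqref{eq: Lipschitz} gives $s_a^L(z_t) \le \omega_t$. Summing over all columns, we find $s(z_t)^2 \le k(\omega_{t-1}^2 + \omega_t^2)$. Now apply~\eqref{eq: path length}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: stationarity}]
Summation of~\eqref{eq: decrease} gives $\sum_{t \ge 1} s(z_t)^2 \le 8kp\, g_0$. The last claim follows from the lower semicontinuity of $s$.
\end{proof}

\subsection{Quadratic residuals with generic data}\label{sec: generic}

The following statement is not specific to matrices.

\begin{theorem}\label{thm: Morse-Bott}
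Let $Q \colon \R^N \to \R^d$ and $h \colon \R^N \to \R$ be polynomial of degree at most two. Then for generic $b \in \R^d$ the function
\[
\phi_b(x) \coloneqq \tfrac12\|Q(x) - b\|^2 + h(x)
\]
is Morse--Bott.
\end{theorem}

The bound on the degree is needed: for $Q(x) = x^3$ and $h=0$, the origin is an isolated degenerate critical point for every $b$. In the proof we treat the residual as an independent variable. The equation for critical points then becomes affine in $x$, so that its solution set is a union of affine spaces. We sort these spaces by the rank of the coefficient matrix, as is familiar from genericity arguments in semidefinite programming~\cite{Alizadeh1997}.

\begin{proof}
For $y \in \R^d$, the function $x \mapsto \langle y, Q(x)\rangle + h(x)$ has degree at most two. Its gradient can therefore be written as
\begin{equation}\label{eq: affine gradient}
Q'(x)^\top y + \nabla h(x) = H(y)x + c(y),
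\end{equation}
where the symmetric matrix $H(y)$ and the vector $c(y)$ are affine in $y$. For $y = Q(x) - b$ we have
\begin{equation}\label{eq: derivatives}
\nabla\phi_b(x) = H(y)x + c(y), \qquad \nabla^2\phi_b(x) = Q'(x)^\top Q'(x) + H(y).
\end{equation}

Consider the set $Z \coloneqq \{(x,y) \colon H(y)x + c(y) = 0\}$, which does not depend on $b$. Its projection to the variable $y$ is semialgebraic. Partition this projection into finitely many smooth semialgebraic submanifolds $S$, on each of which $H(y)$ has constant rank. On such an $S$, the pseudoinverse $H(y)^\dagger$ is smooth and $\ker H(y)$ locally has a smooth basis. Hence
\[
Z_S \coloneqq Z \cap (\R^N \times S) = \{(v - H(y)^\dagger c(y),\, y) \colon y \in S,\ v \in \ker H(y)\}
\]
is a smooth semialgebraic submanifold. Define
\[
\pi_S \colon Z_S \to \R^d, \qquad \pi_S(x,y) \coloneqq Q(x) - y.
\]
By the Sard theorem, a generic $b$ is a regular value of all the maps $\pi_S$. Fix such a $b$.

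Let $x_*$ be a critical point of $\phi_b$, and put $y_* \coloneqq Q(x_*) - b$, $D \coloneqq Q'(x_*)$, and $H \coloneqq H(y_*)$. Then $(x_*,y_*) \in \pi_S^{-1}(b)$ for some $S$. This fiber is a smooth manifold whose tangent space is the kernel of the differential of $\pi_S$. It lies in the graph of $Q - b$, so it projects diffeomorphically onto a submanifold $\mathcal C \subseteq \R^N$ through $x_*$. By~\eqref{eq: derivatives}, $\mathcal C$ consists of critical points of $\phi_b$. Differentiating $\nabla \phi_b = 0$ along $\mathcal C$ shows that $T_{x_*}\mathcal C \subseteq \ker\nabla^2\phi_b(x_*)$.

For the reverse inclusion, let $(D^\top D + H)v = 0$. By~\eqref{eq: affine gradient}, every tangent vector $(\dot x,\dot y)$ to $Z_S$ at $(x_*,y_*)$ satisfies $H\dot x + D^\top \dot y = 0$. The differential of $\pi_S$ maps this vector to $D\dot x - \dot y$. As the differential is surjective, we can choose the tangent vector such that $D\dot x - \dot y = Dv$. Then
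\[
(D^\top D + H)\dot x = D^\top (D \dot x - \dot y) = D^\top D v.
\]
Taking the inner product with $v$ gives $0 = \|Dv\|^2$. Thus $Dv = 0$, and therefore also $Hv = 0$. Because $Hv=0$, the whole line $\{(x_* + \tau v, y_*) \colon \tau \in \R\}$ lies in $Z_S$, so $(v,0)$ is tangent to $Z_S$. Because $Dv=0$, this vector lies in the kernel of the differential of $\pi_S$. It is hence tangent to the fiber, and $v \in T_{x_*}\mathcal C$.
\end{proof}

\subsection{Comparison with the balanced gradient}\label{sec: comparison}

For a set $I$ of positions in $z$, let $E_I$ be the linear space of all pairs, of arbitrary sign, that vanish outside $I$. We write $\nabla_I\, g$ for the vector of partial derivatives with index in $I$. From now on, $\V$ denotes the union of the sets of critical values of all restrictions $g|_{E_I}$. It is finite, contains $g(0)$, and depends only on $A$ and $k$.

In~\cite[Section~3.3]{Olikier2023} it is shown that the Riemannian gradient dominates the gradient of $g$ at a balanced pair. A comparison of the same kind transfers Lemma~\ref{lem: uniform} to the measure~$s$ and to the unbounded set $\mathcal N$.

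\begin{lemma}\label{lem: comparison}
There are $K>0$ and $\nu \in [1,2)$, depending only on $A$ and $k$, such that
\begin{equation}\label{eq: invariant inequality}
\dist(g(z),\V)^\nu \le K s(z)^2 \quad \text{for all } z \in \mathcal N.
\end{equation}
For generic $A$ one can take $\nu = 1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem: uniform} to the finitely many restrictions $g|_{E_I}$, with the ball $B$ from~\eqref{eq: ball}. This gives $C>0$ and $\nu \in [1,2)$ such that
\begin{equation}\label{eq: faces}
\dist(g(z'),\V)^\nu \le C\|\nabla_I\, g(z')\|^2 \quad \text{for all $I$ and all $z' \in E_I \cap B$.}
\end{equation}
On each $E_I$ the map $(L,R) \mapsto LR^\top$ is quadratic. By Theorem~\ref{thm: Morse-Bott}, all restrictions are Morse--Bott for generic $A$, and then we can take $\nu = 1$.

It suffices to prove~\eqref{eq: invariant inequality} for balanced $z \in \mathcal N$. Consider an entry $z_i$ in a column of norm $\beta$, so that $\beta^2 \le \rho$. If $\beta = 0$, then $z_i = \partial_i g(z) = 0$. Otherwise let $u_i$ and $\gamma_i$ be the corresponding entries in~\eqref{eq: u gamma} or in its counterpart for $R$. Then $z_i = u_i/\beta$ and $\partial_i g(z) = \beta\gamma_i$. We claim that
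\[
|\partial_i g(z)| \cdot |\min\{z_i, \partial_i g(z)\}| \le \rho\, \psi(u_i,\gamma_i).
\]
Indeed, if $\gamma_i \le u_i$, the left-hand side is at most $\beta^2\gamma_i^2 = \beta^2\psi(u_i,\gamma_i)$. If $\gamma_i > u_i$, it is at most $u_i\gamma_i \le \psi(u_i,\gamma_i)$.

Put $I \coloneqq \{i \colon \partial_i g(z) < z_i\}$ and sum over all entries. By~\eqref{eq: psi},
\[
\|\nabla_I\, g(z)\|^2 + \sum_{i \notin I} z_i\, \partial_i g(z) \le \rho\, s(z)^2.
\]
Let $z' \in E_I \cap B$ be obtained from $z$ by setting the entries outside $I$ to zero. Since $0 \le z_i \le \partial_i g(z)$ for $i \notin I$,
\[
\|z - z'\|^2 \le \langle\nabla g(z), z - z'\rangle \le \rho\, s(z)^2.
\]
If $\lambda$ is a Lipschitz constant of $\nabla g$ on $B$, it follows that
\[
\|\nabla_I\, g(z')\| \le (1+\lambda)\sqrt\rho\, s(z), \qquad |g(z) - g(z')| \le (1 + \lambda/2)\rho\, s(z)^2.
\]
Finally,
\[
\dist(g(z),\V)^\nu \le 2\dist(g(z'),\V)^\nu + 2|g(z) - g(z')|^\nu.
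\]
The first term on the right is at most a constant times $s(z)^2$ by~\eqref{eq: faces}. So is the second, because $\nu \ge 1$ and $g$ is bounded on $B$.
\end{proof}

\subsection{Convergence rates}\label{sec: rates}

We can now state the main results. Both hold for every partition, every ordering, every starting point $z_0 \ge 0$, and every choice of minimizers in Algorithm~\ref{algo: main}.

\begin{theorem}\label{thm: all data}
Let $A \in \R^{m\times n}$ be arbitrary. There is $\eta>0$, depending only on $A$ and $k$, such that the following holds.
\begin{enumerate}[\upshape(i)]\itemsep2pt
\item The sequence $(X_t)$ converges to the product $X_*$ of a KKT pair, with $f(X_*) \in \V$ and
\[
\|X_t - X_*\|_\frob = O(t^{-\eta}).
\]
\item For every group $J$, the partial products $Y_J$ converge at this rate. If their limit has rank $|J|$, then so do the blocks $L_J$ and $R_J$ themselves.
\end{enumerate}
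\end{theorem}

\begin{theorem}\label{thm: generic data}
Fix $m$, $n$, and $k$. For generic $A \in \R^{m\times n}$ there are $q \in (0,1)$ and $C>0$, depending only on $A$ and $k$, such that the following holds.
\begin{enumerate}[\upshape(i)]\itemsep2pt
\item All rates in Theorem~\ref{thm: all data} improve to $O(q^t)$. Moreover, $f(X_t) - f(X_*) = O(q^{2t})$.
\item For every $\varepsilon \in (0,1]$, at most $C\log(2/\varepsilon)$ of the iterates $z_t$ fail to be $\varepsilon$-stationary.
\end{enumerate}
\end{theorem}

\begin{remark}
For HALS, Theorem~\ref{thm: all data} says that every rank-one term converges. Hence the balanced pairs always converge to a KKT pair, and the original columns converge for every term with nonzero limit. For ANLS the factors converge if $X_*$ has rank $k$. Some condition of this kind is unavoidable: for $A = 0$ and $R_t=0$, any sequence $L_t \ge 0$ is admissible. Rescaling the terms between updates, as many implementations do, has no effect on the statements about products and about~$s$.

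The results have the following limits. The constants $q$ and $C$ are not explicit, and the constants hidden in the $O$-terms depend on the run. The limit need not be a local minimizer. Matrices with prescribed zeros or of deficient rank form null sets, so for such data only Theorem~\ref{thm: all data} is guaranteed to apply. Theorem~\ref{thm: generic data} applies almost surely once any noise with a density is added.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm: all data}]
Put $K_1 \coloneqq 4k^2K$. By~\eqref{eq: set N}, \eqref{eq: decrease}, and~\eqref{eq: invariant inequality},
\begin{equation}\label{eq: master}
\dist(g_t,\V)^\nu \le K_1 (g_{t-1} - g_{t+1}) \quad \text{for } t \ge 1.
\end{equation}
The limit $g_*$ of the nonincreasing sequence $(g_t)$ therefore belongs to $\V$. Let $e_t \coloneqq g_t - g_*$. For large $t$ we have $e_t = \dist(g_t,\V)$, and thus
\begin{equation}\label{eq: recursion}
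e_{t+1}^\nu \le e_t^\nu \le K_1(e_{t-1} - e_{t+1}).
\end{equation}

The passage from such a recursion to a rate is standard~\cite{Attouch2009}, and we include a short argument. Since $g$ is bounded on $\mathcal N$, we may assume $\nu \in (1,2)$ in this proof. If $t$ is large and both $e_{t-1}$ and $e_{t+1}$ lie in $(\delta,2\delta]$, they differ by at least $\delta^\nu/K_1$. Hence at most $2 + 2K_1\delta^{1-\nu}$ large indices satisfy $e_t \in (\delta,2\delta]$. Summing over $\delta, 2\delta, 4\delta,\dots$ up to $e_0$, we see that $e_t > \delta$ for only $O(\delta^{1-\nu})$ indices as $\delta \to 0$. By monotonicity, $e_t = O(t^{-1/(\nu-1)})$. From~\eqref{eq: path length} and the Cauchy--Schwarz inequality we get
\[
\sum_{j=t}^{2t-1}\omega_j \le 2\sqrt{p\, t\, e_t} = O(t^{-\eta}), \qquad \eta \coloneqq \frac{2-\nu}{2(\nu-1)} > 0.
\]
Summing over $t,2t,4t,\dots$ gives $\sum_{j\ge t}\omega_j = O(t^{-\eta})$. This tail bounds the remaining path length of the product and of the partial products, including their values within a sweep. They therefore converge at the asserted rate. The balanced iterates have an accumulation point in $B$. Its product is $X_*$, and it is a KKT pair by Corollary~\ref{cor: stationarity}.

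It remains to treat the blocks. Suppose that the limit of $Y_J$ has rank $|J|$. From some update on, the $|J|$th singular value of $Y_J$ is then at least some $\sigma>0$. Removing one term leaves a matrix of rank less than $|J|$, so $\|l_a\|\|r_a\| \ge \sigma$ for $a \in J$. Let $\hat R$ be $R_J$ with its columns normalized. Then $Y_J = \tilde L\hat R^\top$, where the columns of $\tilde L$ have norm at most $\rho$. Hence $\sigma_{\min}(\hat R) \ge \sigma/(\sqrt k\rho)$. For an update of $L_J$ and $a \in J$ this gives
\[
\|Y_J^+ - Y_J^{}\|_\frob \ge \sigma_{\min}(\hat R)\,\|r_a\|\,\|l_a^+ - l_a^{}\| \ge \frac{\sigma^2}{\sqrt k\rho}\cdot\frac{\|l_a^+ - l_a^{}\|}{\|l_a\|}.
\]
The relative changes of $l_a$ are thus summable, so $l_a$ stays bounded. Its remaining path length is then $O(\sum_{j \ge t}\omega_j)$. The same argument applies to $r_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: generic data}]
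By Lemma~\ref{lem: comparison}, the inequalities~\eqref{eq: master} and~\eqref{eq: recursion} now hold with $\nu=1$. For large $t$ we obtain
\[
e_{t+1} \le q^4 e_{t-1}, \qquad q \coloneqq \Big(\frac{K_1}{1+K_1}\Big)^{1/4}.
\]
Hence $e_t = O(q^{2t})$, and~\eqref{eq: path length} gives $\sum_{j\ge t}\omega_j = O(q^t)$. All rates in the previous proof were derived from this tail, which proves (i).

For (ii), let $\Delta_t \coloneqq g_{t-1} - g_{t+1}$ and $\delta>0$. Suppose that $\Delta_t \in (\delta,2\delta]$. The interval $(g_{t+1},g_{t-1})$ then has length greater than $\delta$, and by~\eqref{eq: master} it lies within distance $2(K_1+1)\delta$ of $\V$. This neighborhood of $\V$ has measure at most $4(K_1+1)\delta\,|\V|$. Intervals whose indices have the same parity are disjoint. Therefore
\begin{equation}\label{eq: count}
\#\{t \ge 1 \colon \delta < \Delta_t \le 2\delta\} \le 8(K_1+1)\,|\V|.
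\end{equation}
If $t \ge 2$ and $s(z_t) > \varepsilon$, then by~\eqref{eq: decrease} and~\eqref{eq: set N},
\[
\frac{\varepsilon^2}{4k^2} < \Delta_t \le g_1 \le \tfrac12(k+1)^2\rho^2.
\]
This range is covered by $\lceil \log_2(2k^2(k+1)^2\rho^2/\varepsilon^2)\rceil$ intervals of the form $(\delta,2\delta]$. Applying~\eqref{eq: count} to each of them, and adding the indices $t=0,1$, proves (ii).
\end{proof}

\subsection{Other factorization models}\label{sec: other}

Theorem~\ref{thm: Morse-Bott} extends directly to models that are quadratic only piecewise. Let $\mathcal D \subseteq \R^N$ be a finite union of \emph{cells}, by which we mean relative interiors of polyhedra. Assume that $Q \colon \mathcal D \to \R^d$ and $h\colon \mathcal D \to \R$ agree on each cell with polynomials of degree at most two. Define $F_b \coloneqq \frac12\|Q - b\|^2 + h$ on $\mathcal D$ and $F_b \coloneqq +\infty$ elsewhere, and let $\partial F_b$ denote the limiting subdifferential.

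\begin{corollary}\label{cor: piecewise}
For generic $b$ there is a finite set $\mathcal W \subset \R$ with the following property. For every bounded set $U$ there is $C>0$ such that
\[
\dist(F_b(x),\mathcal W) \le C\|w\|^2 \quad \text{for all $x \in U \cap \mathcal D$ and $w \in \partial F_b(x)$.}
\]
In particular, $F_b$ satisfies the Kurdyka--\L{}ojasiewicz inequality with exponent $1/2$ at every point of $\mathcal D$.
\end{corollary}

\begin{proof}
On a cell $P$, the function $F_b$ agrees with a polynomial $\phi_P$ defined on the affine hull of $P$. By Theorem~\ref{thm: Morse-Bott}, all $\phi_P$ are Morse--Bott for generic $b$. Let $\mathcal W$ consist of zero and their critical values. If $w$ is a Fr\'echet subgradient at $x \in P$, then its orthogonal projection onto the direction space of $P$ equals $\nabla\phi_P(x)$, since $P$ is relatively open. Lemma~\ref{lem: uniform} therefore gives the inequality for Fr\'echet subgradients on a compact neighborhood of the closure of $U$. A limiting subgradient at $x$ is a limit of Fr\'echet subgradients at points $x_j \to x$ with $F_b(x_j) \to F_b(x)$, so the inequality carries over. For the last claim, note that $|F_b(x) - F_b(x_*)| \le \dist(F_b(x),\mathcal W)$ whenever $F_b(x)$ is close enough to $F_b(x_*)$.
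\end{proof}

The corollary covers~\eqref{eq: nmf} with $\ell_1$ penalties or cardinality constraints, and symmetric NMF. It also covers factorized matrix completion for any sampling pattern and any rank, with or without a ridge term. A further example is the squared loss of a two-layer ReLU network of any width on fixed inputs, where $b$ is the vector of labels. Whenever the rate theorems for proximal methods in~\cite{Attouch2009,Xu2013,Bolte2014} apply to one of these models, they thus give linear convergence for generic data.

\section{An example with sublinear convergence}\label{sec: example}

We finally show that Theorem~\ref{thm: generic data} does not extend to all data. Let $k=2$ and
\[
A \coloneqq \begin{pmatrix}4&0&2\\0&4&2\\2&2&7\end{pmatrix}, \qquad
L(\tau) \coloneqq \sqrt3\begin{pmatrix}1+\tau&0\\0&1-\tau\\1-2\tau&1+2\tau\end{pmatrix}, \qquad X(\tau) \coloneqq L(\tau)L(\tau)^\top.
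\]
Put $L_* = R_* \coloneqq L(0)$ and $X_* \coloneqq X(0)$. Collecting the entries of $X(\tau) - A$ gives
\begin{equation}\label{eq: quartic}
\begin{aligned}
2f(X(\tau)) &= 2\big[(3\tau^2-1)^2 + 36\tau^2\big] + 4\big[(1-6\tau^2)^2 + 9\tau^2\big] + (24\tau^2-1)^2 \\ &= 7 + 738\,\tau^4.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm: example}
The matrix $X_*$ is the unique minimizer of $f$ among nonnegative matrices of rank at most two. For both ANLS and HALS, with any ordering of the blocks, there are starting points such that $X_t \to X_*$ and $\|X_t - X_*\|_\frob^{1/t} \to 1$.
\end{theorem}

\begin{proof}
Let $w \coloneqq (1,1,2)^\top$ and $A_0 \coloneqq 3I_3 + ww^\top$. This matrix has the eigenvalues $9,3,3$, and it arises from $A$ by replacing the two zeros with ones. For a nonnegative $X$ of rank at most two, the Eckart--Young theorem gives
\[
2f(X) = \|X - A_0\|_\frob^2 + 2(X_{12} + X_{21}) - 2 \ge 7.
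\]
Equality requires $X = A_0 - 3vv^\top$ for a unit vector $v \perp w$, together with $X_{12} = 1 - 3v_1v_2 = 0$. Such a vector satisfies $1 = v_1^2 + v_2^2 + \frac14(v_1+v_2)^2 \ge 3v_1v_2$, with equality only if $v_1 = v_2$. This determines $v$ up to sign. In view of~\eqref{eq: quartic}, the first claim follows.

Let $\mathcal F$ be the set of products $LR^\top$ in which both factors are nonnegative and have exactly the zero pattern of $L_*$. It is a smooth manifold with coordinates $X_{11}$, $X_{13}$, $X_{31}$, $X_{22}$, $X_{23}$, $X_{32}$. These determine such factors up to scaling, and they do so smoothly if we fix $R_{11} = R_{22} = \sqrt3$. At $(L_*,R_*)$ we have
\[
\nabla_L\, g = \nabla_R\, g = \sqrt3\begin{pmatrix}0&1\\1&0\\0&0\end{pmatrix},
\]
which is positive exactly at the zeros of the factors. Since $L_*$ has rank two, all block subproblems are strongly convex near this pair. Consider a nearby pair with the same pattern, and minimize over the nonzero entries of one block without constraints. The result depends smoothly on the pair. By continuity, these entries remain positive, and so do the partial derivatives at the zeros. The result is therefore the unique solution of the constrained subproblem. As the updates commute with scaling, a sweep induces a smooth map $\Phi$ from a neighborhood of $X_*$ in $\mathcal F$ to $\mathcal F$, with $\Phi(X_*) = X_*$.

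The sublevel sets of $f$ among nonnegative matrices of rank at most two are compact and shrink to $\{X_*\}$. If the initial factors have the above pattern and $X_0$ is close enough to $X_*$, then all $X_t$ therefore stay in any prescribed neighborhood of $X_*$, and $X_{t+1} = \Phi(X_t)$ by induction. We may also assume that $\V$ contains no value in $(f(X_*), f(X_0)]$. Then $X_t \to X_*$ by Theorem~\ref{thm: all data}.

By~\eqref{eq: path length}, \eqref{eq: quartic}, and the minimality of $X_*$, we have $\Phi(X(\tau)) - X(\tau) = O(\tau^2)$. Hence $X'(0) \neq 0$ is an eigenvector of $M \coloneqq \Phi'(X_*)$ with eigenvalue one. Use coordinates $x \in \R^6$ centered at $X_*$. Split $x = \xi + \zeta$ along the invariant subspaces of $M$ that belong to the eigenvalues of modulus at least one and less than one, respectively. The first subspace is nontrivial. In suitable norms, $\|M\xi\| \ge \alpha_1\|\xi\|$ and $\|M\zeta\| \le \alpha_2\|\zeta\|$ with $0<\alpha_2<\alpha_1<1$. Since $\Phi(x) = Mx + o(\|x\|)$, the condition $\|\zeta\| < \|\xi\|$ is preserved by $\Phi$ near the origin.

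Choose $X_0$ close to $X_*$ and satisfying this condition. Then $\xi_t \ne 0$ for all $t$, and $\xi_{t+1} = M\xi_t + o(\|\xi_t\|)$. For every $\alpha<1$ there is a norm on the first subspace in which $\|M\xi\| \ge \alpha\|\xi\|$. It follows that $\liminf_{t} \|\xi_t\|^{1/t} \ge 1$, which proves the second claim.
\end{proof}

In this example the best approximation is unique, its factors have full rank, and strict complementarity holds. None of these properties can therefore replace the genericity of the data in Theorem~\ref{thm: generic data}.

\end{document}
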